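\documentclass[11pt,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}

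\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}
\title{Flat Poitou--Tate without Artin--Verdier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius proved the Poitou--Tate sequence for commutative finite flat group schemes of any order and for any set of places of a global field that contains the archimedean ones. His proof rests on Artin--Verdier duality in flat cohomology. We give a short proof directly from class field theory and local duality. Half of the sequence is obtained by a d\'{e}vissage over the global field to $\mu_\ell$, $\bZ/p\bZ$, and $\alpha_p$. The other half is its Pontryagin dual, and the finiteness and discreteness statements follow from the Baire category theorem.
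\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[Poitou--Tate for finite flat group schemes]
Let $K$ be a global field, let $S$ be the spectrum of its ring of integers or its proper smooth curve, and let $\Sigma$ be a set of places that contains the archimedean ones. Let $X$ be the scheme obtained from $S$ by removing $\Sigma$, and let $G$ be a commutative finite flat $X$-group scheme with Cartier dual $G^D$. The main result of \cite{Ces15a}, Theorem 5.1 there, is the exact sequence
\begin{equation}\tag{$\bigstar$}\label{PT}
\begin{aligned}
 &H^0(X,G)\ra \widehat H^0(\bA_\Sigma,G)\ra H^2(X,G^D)^*\\
\ra{}&H^1(X,G)\ra H^1(\bA_\Sigma,G)\ra H^1(X,G^D)^*\\
\ra{}&H^2(X,G)\ra H^2(\bA_\Sigma,G)\ra H^0(X,G^D)^*,
\end{aligned}
\end{equation}
in which the middle column is the fppf cohomology of the ring of adeles formed with the places in $\Sigma$. When $\#G$ is invertible on $X$, this is the classical theorem \cite[I.4.10]{Mil06}.

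The proof in \cite{Ces15a} starts from flat Artin--Verdier duality \cite[III.3.2, III.8.2]{Mil06}. That theorem requires a theory of compactly supported flat cohomology and of its topology, and its complete proof is the subject of \cite{DH19}. Duality, orthogonality, and discreteness theorems for finite $\Sigma$ are then quoted from two earlier papers, and each is extended to infinite $\Sigma$ by its own argument. The adelic cohomology is computed by an induction on group algebraic spaces.
\end{pp}

\begin{pp}[Poitou--Tate from class field theory]
Our purpose is to prove \eqref{PT}, for all $K$, $\Sigma$, and $G$, without these steps. The arithmetic inputs are class field theory (\S\ref{CFT}) and the local duality theorems that \cite{Ces15a} also uses (\S\ref{local}). We assume neither Artin--Verdier duality nor the classical Poitou--Tate theorem.

The argument is short for two reasons. First, we aim only at the last six terms of \eqref{PT}, and only as abstract groups. These terms involve no archimedean modification, and the rest of the theorem follows from them formally. Second, the d\'{e}vissage takes place over $K$, where finite group schemes form an abelian category and there are no integral models or open subsets to keep track of. The set $\Sigma$ and the model $G$ enter once, after the d\'{e}vissage is over.
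\end{pp}

\begin{rem}
For function fields and $\Sigma$ the set of all places, the sequence is due to Gonz\'{a}lez-Avil\'{e}s \cite[4.11]{GA09}, who also uses flat Artin--Verdier duality. Geisser and Schmidt \cite{GS18} derive a Poitou--Tate sequence for arithmetic schemes and coefficients of invertible order from \'{e}tale Artin--Verdier duality. Rosengarten \cite{Ros18} treats affine groups of positive dimension and takes the finite case from \cite{Ces15a} as an input.
\end{rem}

\begin{rem}
Several of our ideas are borrowed. Pairing global cohomology with the cohomology of ``adeles modulo the global field'' goes back to Tate's proof of the classical theorem, see \cite[\S2]{Mil25}. Formulations through cones, and the formal passage to other local conditions, appear in \cite{Hab78}, \cite{Nek06}, and \cite{Cla26}. The reduction to groups of prime order is standard in flat duality, compare \cite{Sha64} and \cite[III.\S8]{Mil06}. For $\alpha_p$ we adapt Tate's proof that $K$ is its own annihilator in the adeles \cite[Thm.~4.1.4]{Tat50}. The use of unramified extensions of a uniform degree in Lemma \ref{vanish} comes from \cite[2.12]{Ces15a}. Lemma \ref{excision} is a known comparison, see \cite[Lemma 2.6]{DH19} and, in degree one, \cite{Ces16}; we include a short proof.
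\end{rem}

\begin{pp}[An outline of the argument]
In \S\ref{adeles} we compute the cohomology of $\bA_\Sigma$, and in \S\ref{topology} we recall its topology and its self-duality. The global step is \S\ref{field}, which concerns the field $K$ alone. In \S\ref{integral} we deduce the last six terms of \eqref{PT}, and in \S\ref{final} we dualize them.
\end{pp}

\begin{pp}[Notation]
We keep $K$, $S$, and $\Sigma$ as above; $\Sigma$ may be infinite, and it may be empty if $K$ is a function field. The Dedekind scheme $X$ is the inverse limit of the nonempty opens $U\subset S$ with $S\setminus U\subset\Sigma$, so its closed points are the places $v\notin\Sigma$. We write $K_v$ for the completion at $v$. For finite $v$, we write $\cO_v^h\subset\cO_v$ for the Henselization and the completion of $\cO_{S,v}$, and $K_v^h$ for the fraction field of $\cO_v^h$. The restricted product of the $K_v$ over $v\in\Sigma$ is $\bA_\Sigma$, and the one over all $v$ is $\bA$. (In \cite{Ces15a}, $X$ and $\bA_\Sigma$ are called $S-\Sigma$ and $\bA_K^{\in\Sigma}$.) The letter $\ell$ denotes any prime, whereas $p$ is reserved for the characteristic of $K$ when this is positive.
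\end{pp}

\begin{pp}[Conventions]
Group schemes are commutative. Cohomology is taken on the big fppf site; for smooth coefficients it agrees with \'{e}tale cohomology \cite[11.7]{Gro68}. Locally compact groups are abelian and Hausdorff, and $(-)^*$ is the Pontryagin dual. The cohomology groups of $K$ and of $X$ are discrete. We suppress signs that depend only on cohomological degrees, since they change neither kernels nor images.
\end{pp}

\section{Cohomology of the adeles}\label{adeles}

In this section we identify $H^n(\bA_\Sigma,G)$ with a restricted product. A smooth resolution of $G$ reduces this to one vanishing statement.

\begin{pp}[A smooth resolution]\label{resolution}
Let $G$ be a finite locally free group over a scheme $T$. By \cite[2.2.1]{Beg80}, the inclusion of $G=\sHom(G^D,\bG_m)$ into $A:=\Res_{G^D/T}\bG_m$ gives an exact sequence
\begin{equation}\label{Beg}
0\ra G\ra A\ra B\ra 0
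\end{equation}
with $A$ and $B$ smooth and affine over $T$. The fibers of $A$ are open in affine spaces, so $A$ and $B$ have connected fibers. For a field $k$ over $T$, the group $H^1(k,A)$ embeds in $\Pic(G^D_k)=0$, so
\begin{equation}\label{H1field}
H^1(k,G)=\Coker(A(k)\ra B(k)).
\end{equation}
Two properties of $A$ and $B$ pass to $G$ through \eqref{Beg}. Their cohomology over a countable field is countable, as one sees on Galois cochains. Also, their cohomology commutes with filtered limits of quasi-compact and quasi-separated schemes along affine maps \cite[VII, 5.9]{SGA4}.
\end{pp}

\begin{lemma}\label{vanish}
Let $R=\prod_i R_i$ be a product of Henselian local rings with finite residue fields, and let $F$ be a smooth affine $R$-group with connected fibers. Then $H^n(R,F)=0$ for $n\ge1$.
\end{lemma}

\begin{proof}
If $R$ has a single factor, with residue field $k$, then $H^n(R,F)=H^n(k,F)$ by \cite[11.7]{Gro68}. This vanishes for $n=1$ by Lang's theorem, and for $n\ge2$ because $F(\overline k)$ is torsion and $k$ has cohomological dimension $1$.

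In general we use induction on $n$, for all $R$ at once. A class $x\in H^n(R,F)$ dies on an affine \'{e}tale cover $Y\ra\Spec R$. By quasi-compactness, the degrees of the fibers of $Y$ are bounded by some $m$. Let $R_i'$ be the unramified extension of $R_i$ of degree $m!$ and set $R':=\prod_iR_i'$. By Hensel's lemma, $Y$ has a point over each $R_i'$. Being affine, it has a point over $R'$, so $x|_{R'}=0$.

The $R$-module $R'$ is free of rank $m!$, so $R'\otimes_RR'=\prod_iR_i'\otimes_{R_i}R_i'$. Hence $R'/R$ is Galois with group $\Gamma:=\bZ/m!\bZ$. By induction, $H^j(R',F)=0$ for $0<j<n$. The Hochschild--Serre spectral sequences of $R'/R$ and of the $R_i'/R_i$ now give
\[\textstyle
\Ker\big(H^n(R,F)\ra H^n(R',F)\big)=H^n(\Gamma,F(R'))=\prod_iH^n(\Gamma,F(R_i'))=\prod_iH^n(R_i,F)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{product}\hfill
\begin{enumerate}
\item\label{prod-a} For $R=\prod_iR_i$ as in Lemma \ref{vanish} and a finite locally free $R$-group $G$, one has $H^n(R,G)=\prod_iH^n(R_i,G)$. This group is $\Coker(A(R)\ra B(R))$ for $n=1$ and is $0$ for $n\ge2$.
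\item\label{prod-b} Let $(\cO,k)$ be $(\cO_v,K_v)$ or $(\cO_v^h,K_v^h)$, and let $G$ be a finite flat $\cO$-group. Then $H^n(\cO,G)\ra H^n(k,G)$ is injective for all $n$ and is bijective for $n=0$.
\item\label{prod-c} Let $G$ be a finite $K$-group, spread out over a nonempty open of $S$. Pullback gives
\[\textstyle
H^n(\bA_\Sigma,G)=\prod'_{v\in\Sigma}H^n(K_v,G),
\]
where the product is restricted with respect to the $H^n(\cO_v,G)$. It is a direct product for $n=0$ and a direct sum for $n\ge2$. Moreover, $H^n(\bA_\Sigma,\bG_m)=\bigoplus_{v\in\Sigma}H^n(K_v,\bG_m)$ for $n\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
For \ref{prod-a}, apply Lemma \ref{vanish} to \eqref{Beg} and note that points of affine schemes commute with products of rings. In \ref{prod-b}, the case $n\ge2$ follows from \ref{prod-a}. The cases $n\le1$ hold because $G$ and its torsors are finite over $\cO$, so that their $k$-points extend to $\cO$. For \ref{prod-c}, write $\bA_\Sigma$ as the filtered union of the rings $\prod_{v\in\Sigma_0}K_v\times\prod_{v\in\Sigma\setminus\Sigma_0}\cO_v$ for large finite $\Sigma_0\subset\Sigma$. Then apply \ref{prod-a} and \ref{prod-b} to $G$, and Lemma \ref{vanish} to $\bG_m$.
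\end{proof}

\section{Topology and local duality}\label{topology}

Here we state the local results that we use, together with three standard facts on locally compact groups.

\begin{pp}[Local duality]\label{local}
For a finite $K_v$-group $G$, the groups $H^n(K_v,G)$ carry the locally compact topologies of \cite[\S3]{Ces15b}, for which the maps in long exact sequences are continuous \cite[4.2]{Ces15b}. Write $\widehat H^n(K_v,G):=H^n(K_v,G)$, except when $v$ is archimedean and $n=0$, in which case we divide by the norms from $G(\overline K_v)$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For $0\le n\le2$, the pairing $\inv_v(x\cup y)$ makes $\widehat H^n(K_v,G)$ and $\widehat H^{2-n}(K_v,G^D)$ Pontryagin dual \cite[I.2.3, I.2.13, III.6.10]{Mil06}.
\item\label{L2} If $v$ is finite and $G$ is finite flat over $\cO_v$, then $H^1(\cO_v,G)$ and $H^1(\cO_v,G^D)$ are compact open subgroups \cite[3.10]{Ces15b} and are each other's annihilators \cite[III.1.4, III.7.2]{Mil06}.
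\end{enumerate}
\end{pp}

\begin{pp}[The adelic pairing]\label{adelic}
For a finite $K$-group $G$ and $0\le n\le2$, set
\[\textstyle
P^n(G):=\prod'_{v\in\Sigma}\widehat H^n(K_v,G),
\]
with the restricted product topology. By Proposition \ref{product}~\ref{prod-c}, these are the groups in the middle column of \eqref{PT}, and the topology is the one defined in \cite[3.1]{Ces15a}. By \ref{L1}, \ref{L2}, and the duality of restricted products \cite[Thm.~3.2.1]{Tat50}, the sum of the local pairings gives a topological isomorphism
\begin{equation}\label{selfdual}
P^n(G)\cong P^{2-n}(G^D)^*.
\end{equation}
Each $P^n(G)$ is $\sigma$-compact. Indeed, there are countably many factors, they are finite for $n\ne1$ by \ref{L1}, and they are continuous images of $B(K_v)$ for $n=1$ by \eqref{H1field}.

If $G$ is finite flat over $X$, we write $\loc^n(G)\colon H^n(X,G)\ra P^n(G)$ for the pullback and $\Sha^n(G)$ for its kernel. By \eqref{selfdual}, the dual of $\loc^{2-n}(G^D)$ is a continuous map $P^n(G)\ra H^{2-n}(X,G^D)^*$.
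\end{pp}

\begin{lemma}\label{Baire}
Let $f\colon M\ra N$ be a continuous homomorphism of locally compact groups with $M$ $\sigma$-compact.
\begin{enumerate}
\item\label{B-a} If $f(M)$ has countable index in $N$, then it is open.
\item\label{B-b} If $f(M)$ is closed, then $M/\Ker f\ra f(M)$ is a homeomorphism.
\item\label{B-c} If $f(M)$ is closed, then the dual of any exact sequence $M'\ra M\xra{f}N$ of locally compact groups and continuous maps is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{B-a}, countably many translates of compact subsets of $f(M)$ cover $N$, so one of them has an interior point by Baire's theorem. Part \ref{B-b} is the open mapping theorem \cite[5.29]{HR79}. In \ref{B-c}, a character of $M$ that is trivial on $M'$ descends to a character of $f(M)$ by \ref{B-b}, and characters of a closed subgroup extend to $N$.
\end{proof}

\section{Duality over the global field}\label{field}

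This section proves Theorem \ref{global}, from which \eqref{PT} will follow for every $\Sigma$. We apply \S\S\ref{adeles}--\ref{topology} to the set of all places.

\begin{pp}[Relative cohomology]\label{relative}
For a morphism of schemes $Y'\ra Y$ and an abelian fppf sheaf $F$ on $Y$ with injective resolution $I$, set
\[
C^n(Y'/Y,F):=H^n\big(\Cone(I(Y)\ra I(Y'))\big).
\]
These groups are functorial in $Y'\ra Y$, and in $F$ they form a cohomological functor on the bounded below derived category. Restriction to the big site of $Y'$ preserves injective resolutions, so there is a long exact sequence
\begin{equation}\label{LES}
\dotsb\ra H^n(Y,F)\ra H^n(Y',F)\ra C^n(Y'/Y,F)\ra H^{n+1}(Y,F)\ra\dotsb.
\end{equation}
We abbreviate $C^n(\bA/K,F)$ to $C^n(F)$. For instance, $C^0(\bG_m)$ is the idele class group.
\end{pp}

\begin{pp}[Class field theory]\label{CFT}
We use the following facts, for which see \cite{AT68}, \cite[\S\S5, 10, 11]{Tat67}, and \cite[XI, XIII, XIV]{Ser79}.
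\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The sequence $0\ra\Br K\ra\bigoplus_v\Br K_v\xra{\sum\inv_v}\bQ/\bZ\ra0$ is exact, and $H^3(K,\bG_m)=0$. Corestriction preserves local invariants.
\item\label{C2} For every prime $\ell$, the reciprocity map induces a bijection
\[\textstyle
\bA^\times/K^\times(\bA^\times)^\ell\ra H^1(K,\bZ/\ell\bZ)^*,\qquad a\mapsto\big(\chi\mapsto\sum_v\inv_v(a_v\cup\delta\chi)\big),
\]
where $\delta\chi\in H^2(K,\bZ)$ is the Bockstein of $\chi$.
\end{enumerate}
By \ref{C1}, Hilbert's Theorem 90, Proposition \ref{product}~\ref{prod-c}, and \eqref{LES},
\begin{equation}\label{trace}
\textstyle C^1(\bG_m)=0,\qquad\text{and $\sum\inv_v$ induces}\qquad\inv\colon C^2(\bG_m)\xra{\sim}\bQ/\bZ.
\end{equation}
\end{pp}

\begin{pp}[The duality maps]\label{theta}
Let $G$ be a finite $K$-group and $J$ an injective resolution of $\bG_m$ over $K$. The map $G^D\ra\sHom(G,J)$ sends a class $y\in H^{2-n}(K,G^D)$ to an element of $\Ext^{2-n}_K(G,\bG_m)$, that is, to a morphism $G\ra\bG_m[2-n]$. Let $y_*\colon C^n(G)\ra C^2(\bG_m)$ be the induced map, and define
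\[
\theta^n_G\colon C^n(G)\ra H^{2-n}(K,G^D)^*,\qquad x\mapsto\big(y\mapsto\inv(y_*x)\big).
\]
The groups $C^n(G)$ are given no topology. On ordinary cohomology, $y$ acts by cup product. Therefore
\begin{equation}\label{compat}
\textstyle\text{the restriction of $\theta^n_G$ to $H^n(\bA,G)$ is}\quad x\mapsto\big(y\mapsto\sum_v\inv_v(x_v\cup y)\big).
\end{equation}
In particular, global classes are orthogonal to global classes.

The maps $\theta^n_G$ are natural in $G$. They also commute with the connecting maps of a short exact sequence of finite $K$-groups and of its Cartier dual. Indeed, $G^D\ra\sHom(G,J)$ is a morphism of exact functors of $G$, so $H^*(K,G^D)\ra\Ext^*_K(G,\bG_m)$ respects connecting maps. On both $\Ext_K^*(-,\bG_m)$ and $C^*(-)$, the connecting map of $0\ra G'\ra G\ra G''\ra0$ is induced by the same morphism $G''\ra G'[1]$.

We call $G$ \emph{good} if
\[
\theta^0_G\text{ is surjective},\qquad\theta^1_G\text{ is bijective},\qquad\theta^2_G\text{ is injective}.
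\]
We do not ask $\theta^0_G$ to be injective, and this is why the archimedean places need no separate treatment.
\end{pp}

\begin{lemma}\label{basic}
The group $\mu_\ell$ is good if $\mu_\ell(\overline K)\subset K$. In characteristic $p$, the groups $\mu_p$, $\bZ/p\bZ$, and $\alpha_p$ are good.
\end{lemma}

\begin{proof}
The case of $\mu_p$ is part of the first assertion. The list of groups in the statement is stable under Cartier duality, and for each group $G$ on it
\begin{equation}\label{Hasse}
H^2(K,G)\ra H^2(\bA,G)\quad\text{is injective.}
\end{equation}
For $\mu_\ell$ this follows from Kummer theory and \ref{C1}. The groups $\bZ/p\bZ$ and $\alpha_p$ are kernels of epimorphisms $\bG_a\ra\bG_a$, so on affine schemes they have no cohomology in degrees $\ge2$.

\emph{Degree $2$.} The last remark gives $C^2(\bZ/p\bZ)=C^2(\alpha_p)=0$. The map $\theta^2_{\mu_\ell}$, evaluated at $1\in\bZ/\ell\bZ$, is $C^2(\mu_\ell)\ra C^2(\bG_m)\cong\bQ/\bZ$. This is injective by the Kummer sequence and \eqref{trace}.

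\emph{Degree $0$.} By \ref{L1} and by the dual of \eqref{Hasse} for $G^D$, both maps in
\[
H^0(\bA,G)\ra H^2(\bA,G^D)^*\ra H^2(K,G^D)^*
\]
are surjective. By \eqref{compat}, so is $\theta^0_G$.

\emph{Degree $1$.} By \eqref{Hasse}, $C^1(G)$ is the cokernel of $H^1(K,G)\ra H^1(\bA,G)$. We must thus prove the exactness of
\begin{equation}\label{three}
H^1(K,G)\ra H^1(\bA,G)\ra H^1(K,G^D)^*\ra0.
\end{equation}
For $G=\mu_\ell$ this is \ref{C2}. Indeed, $H^1(\bA,\mu_\ell)=\bA^\times/(\bA^\times)^\ell$, likewise over $K$, and the cup product of the Kummer class of $a_v$ with $\chi$ is $\pm a_v\cup\delta\chi$.

For $\mu_p$ the first map of \eqref{three} is also injective, because $K_v/K$ is separable and hence $K\cap K_v^p=K^p$. By Lemma \ref{Baire}~\ref{B-c} and \eqref{selfdual}, the dual of this short exact sequence gives \eqref{three} for $\bZ/p\bZ$.

Finally, let $G=\alpha_p$ and fix an isomorphism $G^D\cong G$. Set $V:=H^1(\bA,G)=\bA/\bA^p$ and $\Lambda:=H^1(K,G)=K/K^p$, and choose $t\in K\setminus K^p$. The elements $1,t,\dots,t^{p-1}$ form a basis of $K$ over $K^p$ and of each $K_v$ over $K_v^p$. They also form a basis of $\cO_v$ over $\cO_v^p$ whenever $t$ is regular and $dt$ does not vanish at $v$, hence for almost all $v$. Consequently,
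\[\textstyle
\bA^{\oplus(p-1)}\ra V,\qquad(a_1,\dots,a_{p-1})\mapsto\sum_ia_i^pt^i
\]
is a continuous bijective homomorphism that carries $K^{\oplus(p-1)}$ onto $\Lambda$. It is a homeomorphism by Lemma \ref{Baire}~\ref{B-b}. Since $K$ is discrete and cocompact in $\bA$, so is $\Lambda$ in $V$.

The annihilator $\Lambda^\perp\subset V$ contains $\Lambda$, and it is discrete because it is dual to the compact group $V/\Lambda$. Thus $\Lambda^\perp/\Lambda$ is finite. Now $K$ acts on $\alpha_p$ by scalars. The adjoint of a scalar is induced by its Cartier dual, which is a $K$-endomorphism and so preserves $\Lambda$. Hence scalars preserve $\Lambda^\perp$. The finite group $\Lambda^\perp/\Lambda$ is therefore a vector space over the infinite field $K$, so it is zero. We obtain $V/\Lambda=V/\Lambda^\perp=\Lambda^*$, which is \eqref{three}.
\end{proof}

\begin{lemma}\label{devissage}
Let $G$ be a finite $K$-group.
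\begin{enumerate}
\item\label{dev-a} If $0\ra G'\ra G\ra G''\ra0$ is exact and $G'$ and $G''$ are good, then $G$ is good.
\item\label{dev-b} If $L/K$ is finite separable of degree prime to $\#G$ and $G_L$ is good over $L$, then $G$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{dev-a} By \S\ref{theta}, the maps
\[
\theta^0_{G'},\ \theta^0_G,\ \theta^0_{G''},\ \theta^1_{G'},\ \theta^1_G,\ \theta^1_{G''},\ \theta^2_{G'},\ \theta^2_G,\ \theta^2_{G''}
\]
form a morphism of exact sequences. The four lemma for the first four maps shows that $\theta^0_G$ is surjective. The five lemma for the middle five shows that $\theta^1_G$ is bijective. The four lemma for the last four shows that $\theta^2_G$ is injective.

\ref{dev-b} Let $f\colon\Spec L\ra\Spec K$. Since $f$ is finite \'{e}tale, $f_*$ is exact, $f_*G_L$ is finite, and the pairing $f_*G_L\times f_*G^D_L\ra f_*\bG_m\ra\bG_m$ given by the norm is a Cartier duality; all this may be checked after splitting $f$. As $\bA\otimes_KL$ is the adele ring $\bA_L$ of $L$, we get
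\[
C^n(f_*G_L)=C^n(\bA_L/L,G_L)\qquad\text{and}\qquad H^{2-n}(K,(f_*G_L)^D)=H^{2-n}(L,G_L^D).
\]
Under these identifications, $y_*$ over $K$ is $y_*$ over $L$ followed by the norm $C^2(\bA_L/L,\bG_m)\ra C^2(\bG_m)$. By \ref{C1}, this norm commutes with $\inv$. So $f_*G_L$ is good. The composite $G\ra f_*G_L\ra G$ of the unit and the trace is the automorphism $[L:K]$ of $G$. Hence $\theta^n_G$ is a direct summand of $\theta^n_{f_*G_L}$, and $G$ is good.
\end{proof}

\begin{thm}\label{global}
Every finite group scheme $G$ over a global field $K$ is good.
\end{thm}

\begin{proof}
By Lemma \ref{devissage}~\ref{dev-a}, we may assume that $G$ is simple, so that $G^D$ is simple too. If neither is \'{e}tale, then $K$ has characteristic $p$ and both equal their Frobenius kernels. Then Frobenius and Verschiebung vanish on $G$, so $G$ is the group of height one attached to an abelian Lie algebra with zero $p$-operation \cite[II \S7, IV \S3]{DG70}. Being simple, it is $\alpha_p$, and Lemma \ref{basic} applies.

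Otherwise, one of $G$ and $G^D$ is an \'{e}tale group $E$, which is killed by a prime $\ell$. Choose a finite Galois extension $L'/K$ that splits $E$ and contains $\mu_\ell(\overline K)$, and let $L$ be the fixed field of a Sylow $\ell$-subgroup of $\Gal(L'/K)$. An $\ell$-group acts unipotently on any finite $\mathbb F_\ell$-vector space. Hence $\mu_\ell(\overline K)\subset L$, and $G_L$ is an iterated extension of copies of $\bZ/\ell\bZ$ or of $\mu_\ell$. These two groups are isomorphic over $L$ unless $\ell=p$, so both are good by Lemma \ref{basic}. Lemma \ref{devissage} now shows that $G_L$, and then $G$, is good.
\end{proof}

\section{Passage to an arbitrary set of places}\label{integral}

From now on $G$ is a finite flat $X$-group. We compare $X$ with $\Spec K$ and deduce the last six terms of \eqref{PT} in Proposition \ref{six}.

\begin{lemma}\label{excision}
One has $C^0(K/X,G)=0$, and pullback induces maps
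\begin{equation}\label{exc}
\textstyle C^n(K/X,G)\ra\bigoplus_{v\notin\Sigma}H^n(K_v,G)/H^n(\cO_v,G)
\end{equation}
that are bijective for $n=1$ and injective for $n=2$. Moreover, the groups $H^n(X,G)$ are countable.
\end{lemma}

\begin{proof}
For a nonempty open $U\subset X$, pullback gives
\[\textstyle
C^n(U/X,F)\cong\bigoplus_{v\in X\setminus U}C^n(K_v^h/\cO_v^h,F).
\]
For the smooth groups $F=A,B$ of \eqref{Beg}, this is excision for \'{e}tale cohomology with supports \cite[III.1.28]{Mil80}. For $F=G$ it follows by the five lemma. We pass to the limit over $U$ and use Proposition \ref{product}~\ref{prod-b} to get
\[\textstyle
C^n(K/X,G)\cong\bigoplus_{v\notin\Sigma}H^n(K_v^h,G)/H^n(\cO_v^h,G).
\]
This is zero for $n=0$. The fields $K$ and $K_v^h$ are countable, so the countability claim follows from \S\ref{resolution} and \eqref{LES}.

It remains to replace $K_v^h$ by $K_v$. Since $K_v/K_v^h$ is separable, Greenberg's approximation theorem \cite[Thm.~1]{Gre66} shows that $Y(K_v^h)$ is dense in $Y(K_v)$ for every affine $K_v^h$-scheme $Y$ of finite type.

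Let $n=1$. For $(\cO,k)$ equal to $(\cO_v^h,K_v^h)$ or $(\cO_v,K_v)$, Proposition \ref{product}~\ref{prod-a} and \eqref{H1field} give
\[
H^1(k,G)/H^1(\cO,G)=\Coker\big(A(k)/A(\cO)\ra B(k)/B(\cO)\big).
\]
So it suffices to see that $F(K_v^h)/F(\cO_v^h)\ra F(K_v)/F(\cO_v)$ is bijective for $F=A,B$. This map is injective because $F$ is affine and $K_v^h\cap\cO_v=\cO_v^h$. It is surjective because $F(K_v^h)$ is dense and $F(\cO_v)$ is open in $F(K_v)$.

Let $n=2$, so that the integral groups vanish. A class in $H^2(K_v^h,G)$ that dies over $K_v$ dies over a finitely generated $K_v^h$-subalgebra of $K_v$. By density, that subalgebra has a $K_v^h$-point, so the class is zero.
\end{proof}

\begin{prop}\label{six}
There is a canonical homomorphism $\partial_G$ for which the sequence of abstract groups
\begin{equation}\label{sixterm}
H^1(X,G)\ra P^1(G)\ra H^1(X,G^D)^*\xra{\partial_G}H^2(X,G)\ra P^2(G)\ra H^0(X,G^D)^*
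\end{equation}
is exact, the other maps being those of \S\ref{adelic}.
\end{prop}

\begin{proof}
Set $R:=\bA_\Sigma\times\prod_{v\notin\Sigma}\cO_v\subset\bA$ and consider the commutative square
\[
\xymatrix@R=16pt{\Spec\bA\ar[r]\ar[d]&\Spec R\ar[d]\\ \Spec K\ar[r]&X.}
\]
(If $X$ is not affine, then $\Sigma=\emptyset$, and one defines the right arrow separately on one factor $\cO_v$ and on the product of the others.) By Proposition \ref{product}, the maps $H^n(R,G)\ra H^n(\bA,G)$ are injective, and $C^n(\bA/R,G)$ is the target of \eqref{exc}. Projection to each $v$ identifies \eqref{exc} with the map $C^n(K/X,G)\ra C^n(\bA/R,G)$ induced by the square.

Evaluate an injective resolution of $G$ on the square, and let $T$ be the iterated cone. Taking the two cones in either order gives exact sequences
\begin{align*}
\dotsb\ra H^{n-1}(T)\ra C^n(K/X,G)&\ra C^n(\bA/R,G)\ra H^n(T)\ra\dotsb,\\
\dotsb\ra H^{n-1}(T)\ra C^n(R/X,G)&\ra C^n(\bA/K,G)\ra H^n(T)\ra\dotsb.
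\end{align*}
The first sequence and Lemma \ref{excision} give $H^0(T)=H^1(T)=0$. The second sequence and Theorem \ref{global} then give
\[
C^1(R/X,G)\cong H^1(K,G^D)^*\qquad\text{and}\qquad C^2(R/X,G)\hookrightarrow H^0(K,G^D)^*=H^0(X,G^D)^*.
\]
Set $W:=\prod_{v\notin\Sigma}H^1(\cO_v,G)$. By Proposition \ref{product}, the sequence \eqref{LES} for $R/X$ now yields the exact sequence
\begin{equation}\label{almost}
H^1(X,G)\ra P^1(G)\times W\ra H^1(K,G^D)^*\ra H^2(X,G)\ra P^2(G)\ra H^0(X,G^D)^*.
\end{equation}
By \eqref{compat}, its second and last maps are given by sums of local pairings.

On the other hand, Lemma \ref{excision} for $G^D$ gives an exact sequence of discrete groups
\[\textstyle
0\ra H^1(X,G^D)\ra H^1(K,G^D)\ra\bigoplus_{v\notin\Sigma}H^1(K_v,G^D)/H^1(\cO_v,G^D).
\]
By \ref{L2}, its dual is the exact sequence $W\ra H^1(K,G^D)^*\ra H^1(X,G^D)^*\ra0$. Divide the second term of \eqref{almost} by $W$ and the third by the image of $W$. This preserves exactness and produces \eqref{sixterm}.
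\end{proof}

\section{Poitou--Tate}\label{final}

We can now prove \cite[Theorem 5.1]{Ces15a}, together with the duality that defines its connecting maps.

\begin{thm}\label{main}
Let $K$ be a global field, $\Sigma$ any set of places that contains the archimedean ones, and $G$ a commutative finite flat $X$-group scheme.
\begin{enumerate}
\item\label{main-a} There are canonical perfect pairings of finite groups
\[
\Sha^2(G)\times\Sha^1(G^D)\ra\bQ/\bZ\qquad\text{and}\qquad\Sha^1(G)\times\Sha^2(G^D)\ra\bQ/\bZ.
\]
\item\label{main-b} The sequence \eqref{PT} is exact and its maps are continuous. Here the maps within the rows are $\loc^n(G)$ and $\loc^{2-n}(G^D)^*$, and the maps between the rows are the composites
\[
H^{2-n}(X,G^D)^*\twoheadrightarrow\Sha^{2-n}(G^D)^*\cong\Sha^{n+1}(G)\hookrightarrow H^{n+1}(X,G)\qquad(n=0,1).
\]
\item\label{main-c} If $X\ne S$, then $\loc^0(G)$ is injective and $\loc^0(G^D)^*$ is surjective.
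\end{enumerate}
\end{thm}

\begin{proof}
\ref{main-a} By Proposition \ref{six}, the kernel of $\partial_G$ is the image of the $\sigma$-compact group $P^1(G)$. It has countable index because $H^2(X,G)$ is countable. By Lemma \ref{Baire}~\ref{B-a}, it is open in the compact group $H^1(X,G^D)^*$. Thus $\partial_G$ is continuous, and its image $\Sha^2(G)$ is finite.

By \eqref{selfdual}, the annihilator of $\Ker\partial_G$ in $H^1(X,G^D)$ is $\Sha^1(G^D)$. Being closed, $\Ker\partial_G$ is in turn the annihilator of $\Sha^1(G^D)$. Hence $\partial_G$ induces an isomorphism $\Sha^1(G^D)^*\cong\Sha^2(G)$. This is the first pairing, and $\partial_{G^D}$ gives the second.

\ref{main-b} By construction, the two maps between the rows are $(\partial_{G^D})^*$ and $\partial_G$. So the last six terms of \eqref{PT} form the sequence \eqref{sixterm} for $G$, and the first six form the dual of \eqref{sixterm} for $G^D$. All the groups in \eqref{sixterm} are $\sigma$-compact, and we now know that all its maps are continuous. Their images are closed, since each is a kernel or lies in a finite group. By Lemma \ref{Baire}~\ref{B-c}, the dual sequence is exact. The two exact sequences share the middle row, so \eqref{PT} is exact.

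\ref{main-c} The set $\Sigma$ contains a finite place $v$, and $G(X)\ra G(K_v)$ is injective. Hence $\loc^0(G)$ is injective. So is $\loc^0(G^D)$, whose source is finite, and therefore its dual is surjective.
\end{proof}

\begin{rem}
For infinite $\Sigma$, the pairings of \cite{Ces15a} depend a priori on an auxiliary open subset of $S$, see \cite[4.5]{Ces15a}. The pairings above involve no such choice. We do not compare the two constructions, and there is no need to: the kernels, the images, and the continuity of the composites in \ref{main-b} are the same for all perfect pairings. Thus \ref{main-b} holds equally with the pairings used there.
\end{rem}

\begin{rem}
The topological statements that precede the exact sequence in \cite[\S4]{Ces15a} now follow from it. Every map in \eqref{PT} has a $\sigma$-compact source and a closed image, so it is open onto its image by Lemma \ref{Baire}~\ref{B-b}. In particular, for $0\le n\le2$ the image of $\loc^n(G)$ is closed and discrete, and the quotient of $P^n(G)$ by this image is compact.
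\end{rem}

\end{document}
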